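\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\dd}{\lvert \bm d \rvert}
\DeclareMathOperator{\pr}{pr}

\title{Convex complete intersections and pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of K.~Furukawa: in any characteristic,
a convex smooth complete intersection containing a rational curve is a
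linear space or a quadric. The non-free line that excludes the other Fano
complete intersections is found by one count of equations in
$\PN\times\PN$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A conjecture of F.~Campana and T.~Peternell \cite{CP} predicts that the
rational homogeneous varieties are the only complex Fano manifolds whose
tangent bundle is nef. A weaker condition than nefness is convexity: a
smooth projective variety $X$ is \emph{convex} when
$H^1(\PP^1,\mu^*T_X)$ vanishes for all morphisms $\mu:\PP^1\to X$.
R.~Pandharipande \cite{Pa} asked whether convex rationally connected
varieties over $\CC$ are homogeneous, and proved this for complete
intersections. K.~Furukawa \cite{Fu} extended that result to every
characteristic. Later, T.~Suzuki and K.~Watanabe \cite{SW} treated
complete intersections with nef tangent bundle by studying the diagonal.
A recent preprint of T.~Jiang and J.~Li \cite{JL} announces a positive
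answer to Pandharipande's question for all varieties over $\CC$.

In both \cite{Pa} and \cite{Fu}, the main task is to find a non-free line
on a Fano complete intersection of degree $>2$, and both start from the
known existence of lines. Pandharipande (in the arXiv version) then uses
the degeneration of a Leray spectral sequence and estimates of Betti
numbers. Furukawa distinguishes three ranges of the Fano index. In index
two he uses simple connectedness. In higher index he computes Jacobian
matrices for explicit equations, which depend on a parity and on whether
all the equations are quadrics.

\begin{ques}
Can one construct a non-free line directly, in the same way for all types
and all indices?
\end{ques}

We do this, and so obtain a new proof of Furukawa's theorem.

\begin{thm}\label{thm:main}
Let $K$ be an algebraically closed field of any characteristic, and let
$X\subset\PN_K$ be a smooth complete intersection which is convex. Suppose
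that \textnormal{(i)} there is a non-constant morphism $\PP^1\to X$. Then
$\deg X\le 2$, and hence $X$ is rational homogeneous.
\end{thm}

In \cite[Thm.~1.2]{Fu} the morphism in (i) is required to be an immersion.
If $X$ has positive dimension and type $(d_1,\dots,d_r)$, then (i) follows
from each of the other hypotheses considered there: (ii) separable
rational connectedness; (iii) the Fano property; (iv) the inequality
$\sum d_i\le 2N-2-r$ (see Remark~\ref{rem:conditions}).

The idea is to look for two points $x,y$ spanning the line. We drop two of
the equations which say that $\overline{xy}\subset X$, and ask instead that
certain $r$ vectors be linearly dependent at $(x,y)$. Krull's height
theorem provides a solution. The linear dependence then restores the two
dropped equations, forces $x\ne y$, and makes the line non-free. There is
no division into cases, and the existence of lines is not assumed.

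In Section~\ref{sec:param} we define the locus $J$ of non-free lines, as
in \cite{Fu} but over $\ZZ$, and prove a lemma on linear dependence. The
lemma is an elementary relative of the non-emptiness theorem for
degeneracy loci in \cite{FL}; its proof adapts the usual argument that the
Gauss map of a smooth complete intersection is finite. In
Section~\ref{sec:constr} we construct the line in characteristic zero and
then specialize. For a hypersurface, our condition on $(x,y)$ is the
classical correspondence between the Hessian and the Steinerian
\cite[\S1.1]{Do}. Specialization from a general complete intersection is
used over a field in \cite{Pa} and \cite{Fu}; doing it over $\ZZ$ disposes
of positive characteristic. In Section~\ref{sec:curves} we deduce
Theorem~\ref{thm:main} by the double cover argument of those two papers.

\section{Parameter space of non-free lines}\label{sec:param}

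\subsection{The non-free locus and its projection}

Fix positive integers $d_1\ge\dots\ge d_r$ and put $\dd=\sum d_i$. Let
$\sH$ be the affine space over $\ZZ$ of $r$-tuples
$\bm h=(h_1,\dots,h_r)$ of forms of degrees $d_1,\dots,d_r$ in $N+1$
variables. Let $\Gr$ be the Grassmannian of lines in $\PN_\ZZ$. We write
$\nabla h$ for the gradient of a form $h$, and $u\cdot v=\sum u_jv_j$. The
letter $K$ always denotes an algebraically closed field.

\begin{defn}
For $\bm h\in\sH(K)$ and a line $L\subset\PN_K$, consider the linear map
\[
\delta_L(\bm h):K^{N+1}\longrightarrow
\bigoplus_{i=1}^r H^0(L,\sO_L(d_i-1)),\qquad
u\longmapsto\bigl((u\cdot\nabla h_i)|_L\bigr)_i .
\]
Let $J\subset\Gr\times_\ZZ\sH$ be the locus of pairs $(L,\bm h)$ for which
all $h_i$ vanish on $L$ and $\delta_L(\bm h)$ is not surjective.
\end{defn}

The locus $J$ is closed. Indeed, over each standard chart of $\Gr$ it is
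cut out by polynomials with integer coefficients, namely the coefficients
of the $h_i|_L$ and the $\dd\times\dd$ minors of $\delta_L(\bm h)$.

Recall that a line $L$ in a smooth variety $X\subset\PN$ is \emph{free} if
$H^1(L,T_X(-1)|_L)=0$, that is, if $T_X|_L$ has no summand of negative
degree.

\begin{lem}\label{lem:nonfree}
If $\bm h$ defines a smooth complete intersection $X$ and
$(L,\bm h)\in J$, then $L$ is not free in $X$.
\end{lem}

\begin{proof}
The Euler sequence and the normal bundle sequence of $X$ factor
$\delta_L(\bm h)$ as
\[
K^{N+1}\longrightarrow H^0(L,T_{\PN}(-1)|_L)
\longrightarrow H^0(L,N_{X/\PN}(-1)|_L).
\]
The first map is onto because $H^1(L,\sO_L(-1))=0$. If $L$ were free, the
second map would be onto as well.
\end{proof}

\begin{thm}\label{thm:surj}
If $\dd\le N$ and $\prod d_i>2$, then $\pr_2:J\to\sH$ is surjective.
Consequently, over any $K$, every smooth complete intersection of such a
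type contains a non-free line.
\end{thm}

We shall deduce this from the case of characteristic zero:

\begin{prop}\label{prop:zero}
Let $\dd\le N$ and $\prod d_i>2$. If $K$ has characteristic zero and
$\bm h\in\sH(K)$ defines a smooth complete intersection $X$, then
$(L,\bm h)\in J$ for some line $L$.
\end{prop}

\subsection{Linear dependence on a subvariety of $\PN\times\PN$}

A \emph{vector of bidegree $(a,b)$} is an $(N+1)$-tuple of bihomogeneous
polynomials of bidegree $(a,b)$ in $x=(x_0,\dots,x_N)$ and
$y=(y_0,\dots,y_N)$. We use the same letter for a point of $\PN$ and for a
chosen representative in $K^{N+1}$.

\begin{lem}\label{lem:dep}
Let $v_1,\dots,v_r$ be vectors of bidegrees $(a_i,b_i)$, where
$a:=\sum a_i>0$ and $b:=\sum b_i>0$. If they are linearly independent at
every point of an irreducible closed subvariety $Y\subset\PN_K\times\PN_K$,
then $\dim Y\le N+1-r$.
\end{lem}

\begin{proof}
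The $v_i$ embed $E=\bigoplus_i\sO_Y(-a_i,-b_i)$ in $\sO_Y^{\oplus N+1}$,
with locally free quotient $Q$ of rank $N+1-r$. Choose a point $p\in Y$
and put
\[
w=v_1(p)+\dots+v_r(p)\in K^{N+1}.
\]
The constant section $w$ induces a section of $Q$. Its zero locus contains
$p$ and is locally given by $N+1-r$ equations. If $\dim Y>N+1-r$, then by
Krull's theorem this locus contains an integral projective curve $C$
through $p$. On $C$ the section $w$ lies in $E|_C$, and by the choice of
$w$ none of its $r$ components vanishes at $p$. Their product is therefore
a non-zero section of $\sO_C(-a,-b)$. This is impossible, since
$\sO_C(a,b)$ is ample.
\end{proof}

\section{Construction of a non-free line}\label{sec:constr}

\subsection{Complete intersections in characteristic zero}

We keep the hypotheses of Proposition~\ref{prop:zero}. The condition
$\prod d_i>2$ means that $\sum(d_i-1)\ge2$; in particular $d_1\ge2$.
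Expand
\[
h_i(sx+ty)=\sum_{k=0}^{d_i}f_{i,k}(x,y)\,s^{d_i-k}t^k
\qquad(1\le i\le r).
\]
Two distinct points $x,y$ span a line in $X$ exactly when the $\dd+r$
bihomogeneous polynomials $f_{i,k}$ vanish at $(x,y)$.

Let $H(x)$ be the Hessian matrix of $h_1$, and set
\[
v_1=H(x)\,y,\qquad v_i=\nabla h_i(x)\quad(2\le i\le r).
\]
These vectors have bidegrees $(d_1-2,1)$ and $(d_i-1,0)$. The sum of the
$r$ bidegrees is $(\dd-r-1,\,1)$, and both of its entries are positive.
Euler's formula for the partial derivatives of $h_1$ reads
\begin{equation}\label{eq:euler}
H(x)\,x=(d_1-1)\nabla h_1(x).
\end{equation}
By Taylor's formula, $f_{i,0}=h_i(x)$, $f_{i,1}=y\cdot\nabla h_i(x)$ and
$2f_{1,2}=y\cdot H(x)y$. With Euler's formula and the symmetry of $H$,
this gives
\begin{equation}\label{eq:dots}
\begin{aligned}
x\cdot v_1&=(d_1-1)f_{1,1}, &\qquad y\cdot v_1&=2f_{1,2},\\
x\cdot v_i&=d_if_{i,0}, & y\cdot v_i&=f_{i,1}\qquad(i\ge2).
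\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Consider the common zero set in $\PN\times\PN$ of all the $f_{i,k}$
\emph{except} $f_{1,1}$ and $f_{1,2}$. It is not empty, since it contains
$(x,x)$ for every $x\in X$. Let $Y$ be one of its irreducible components.
By Krull's theorem and $\dd\le N$,
\[
\dim Y\ \ge\ 2N-(\dd+r-2)\ \ge\ N+2-r .
\]
By Lemma~\ref{lem:dep}, there is a point $(x,y)\in Y$ at which
$v_1,\dots,v_r$ are linearly dependent. From now on we evaluate everything
at this point. All $f_{i,0}$ vanish, so $x\in X$. As $X$ is smooth, the
vectors $\nabla h_1(x),v_2,\dots,v_r$ are linearly independent. Hence
\begin{equation}\label{eq:span}
v_1\in\langle v_2,\dots,v_r\rangle ,
\end{equation}
which means $v_1=0$ when $r=1$. We draw three conclusions from
\eqref{eq:span}.

\emph{The points $x$ and $y$ span a line $L$.} If $y=cx$ with $c\ne0$,
then $v_1=c(d_1-1)\nabla h_1(x)$ by \eqref{eq:euler}. This vector does not
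lie in $\langle v_2,\dots,v_r\rangle$.

\emph{The line $L$ lies in $X$.} By the second row of \eqref{eq:dots} and
the equations of $Y$, we have $x\cdot v_i=y\cdot v_i=0$ for $i\ge2$. Thus
$x\cdot v_1=y\cdot v_1=0$ by \eqref{eq:span}. The first row of
\eqref{eq:dots} now gives the two missing equations $f_{1,1}=f_{1,2}=0$.

\emph{The map $\delta_L(\bm h)$ is not surjective.} Parametrize $L$ by
$sx+ty$, so that $\delta_L(\bm h)$ sends $u$ to $(g_1,\dots,g_r)$ with
$g_i=u\cdot\nabla h_i(sx+ty)$. The coefficient of $s^{d_1-2}t$ in $g_1$ is
$u\cdot v_1$. For $i\ge2$, the coefficient of $s^{d_i-1}$ in $g_i$ is
$u\cdot v_i$. So if $g_2=\dots=g_r=0$, then $u\cdot v_1=0$ by
\eqref{eq:span}. Therefore $(s^{d_1-2}t,0,\dots,0)$ is not in the image.
\end{proof}

\subsection{Surjectivity of the projection over $\ZZ$}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Since $J$ is closed and $\Gr$ is proper over $\ZZ$, the set $\pr_2(J)$ is
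closed in the irreducible scheme $\sH$. The geometric generic point of
$\sH$ has characteristic zero, and it defines a smooth complete
intersection by Bertini's theorem. By Proposition~\ref{prop:zero},
$\pr_2(J)$ contains the generic point, so $\pr_2(J)=\sH$.

Thus for every $K$ and every $\bm h\in\sH(K)$, the fiber of $J$ over
$\bm h$ is a non-empty closed subset of $\Gr_K$, and so has a $K$-point.
Lemma~\ref{lem:nonfree} gives the last assertion.
\end{proof}

\section{Rational curves on convex complete intersections}
\label{sec:curves}

We first relate the conditions listed in Section~\ref{sec:intro}. This is
not needed for the proof of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:conditions}
Let $\dim X>0$. Condition (ii) implies (i) by definition. Condition (iii)
says that $\dd\le N$; then $X$ is a linear space or a quadric, or it
contains a line by Theorem~\ref{thm:surj}, and so (i) holds. Under (iv),
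it is classical that $X$ contains a line \cite[Th\'eor\`eme~2.1]{DM}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every morphism $\mu:\PP^1\to X$, all summands of $\mu^*T_X$ have
degree $\ge0$. Indeed, after composing $\mu$ with a double cover of
$\PP^1$, a summand $\sO(m)$ with $m<0$ would become $\sO(2m)$, and
$H^1(\PP^1,\sO(2m))\ne0$ would contradict convexity. In particular, every
line in $X$ is free.

By (i) and L\"uroth's theorem, there is a morphism $\mu:\PP^1\to X$ which
is birational onto its image. Its differential $\sO(2)\to\mu^*T_X$ is not
zero, so some summand of $\mu^*T_X$ has degree $\ge2$. By adjunction,
\[
(N+1-\dd)\deg\mu^*\sO_X(1)=\deg\mu^*T_X\ge2 ,
\]
and hence $\dd\le N$. If $\deg X=\prod d_i$ were greater than $2$,
Theorem~\ref{thm:surj} would give a non-free line in $X$. Therefore
$\deg X\le2$.

It follows that $X$ is a linear space, or a smooth quadric of positive
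dimension in a linear space. These varieties are rational, and they are
homogeneous under a special linear group and a special orthogonal group
respectively, in every characteristic.
\end{proof}

\end{document}
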